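\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Strat}{\mathrm{Strat}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\fC}{\mathfrak{C}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\title{$n$-Cartesian fibrations: A model structure and a Grothendieck construction in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

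\begin{document}
\maketitle

\begin{abstract}
For every $0\le n\le\omega$ and every stratified simplicial set $S$, we define \emph{$n$-Cartesian fibrations} over $S$ by explicit horn conditions. Their fibres are $n$-complicial sets, that is, $(\infty,n)$-categories. We prove that they are the fibrant objects of a left proper combinatorial model category which is enriched in $n$-complicial sets, and in particular is simplicial. We then prove that this model category is Quillen equivalent to that of enriched presheaves on a rigidification of $S$. Neither fibrancy nor any bound on dimension is required of $S$. For $n=2$ and $S$ a scaled simplicial set, the fibrant objects are exactly the 2-Cartesian fibrations of Abell\'an Garc\'ia and Stern.
\end{abstract}

\tableofcontents

\section{Introduction}

A coherent diagram of higher categories is usually specified by writing down its fibration. For $(\infty,1)$-categories this practice rests on two theorems of Lurie \cite[Ch.~3]{HTT}. The Cartesian fibrations over any simplicial set $S$ are the fibrant objects of a model category, and straightening identifies this model category with one of presheaves on $\fC[S]$. Abell\'an Garc\'ia and Stern extended the first theorem to $(\infty,2)$-categories in \cite{AS1}, and the second in \cite{AS2}, over any scaled simplicial set. Other variances in dimension two are studied in \cite{GHL2,Ab}.

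Above dimension two, the known results take a different form. Nuiten \cite{Nu} for finite $n$, and Loubaton \cite{Lo3} for $n=\omega$, prove straightening equivalences at the level of $\infty$-categories, over a base which is itself a higher category. Gepner and Heine \cite{GH} give further characterizations of these fibrations. Moser, Rasekh and Rovelli \cite{MRR} obtain a Quillen equivalence in a model built from $\Theta_{n-1}$-spaces, where presheaves are encoded by double-categorical right fibrations. Closest to our definitions is \cite[\S5]{Lo1}, where Loubaton introduces Cartesian horns for simplicial sets with two stratifications and compares the resulting fibrations of complicial sets with a globular notion. To our knowledge, neither the model structure of \cite{AS1} nor the Quillen equivalence of \cite{AS2} has been extended to decorated simplicial sets in any dimension $n\ge3$.

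This paper extends both, to all $n\le\omega$ and over an arbitrary base.

\subsection{Defining $n$-Cartesian fibrations}

The definition can be read off from the representable case. Let $S$ be a complicial set and $t$ a vertex. An $m$-simplex of the slice $S_{/t}$ is an $(m+1)$-simplex of $S$ ending at $t$, and we call it \emph{marked} when it is thin in $S$. A horn $\Lambda^m_k\to S_{/t}$ with a filler in $S$ is a horn $\Lambda^{m+1}_k\to S$, which is inner exactly when $0<k\le m$. The inner horn and thinness axioms for $S$ thus become lifting properties of $S_{/t}\to S$. An $n$-Cartesian fibration is a map which has these lifting properties and whose fibres are $n$-complicial sets.

In the language of \cite{AS1}, the marked edges are the Cartesian 1-morphisms and the marked triangles are the coCartesian 2-morphisms. We impose no axioms on left horns or on saturation outside the fibres. The expected lifting properties of this kind are consequences of the theory.

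\subsection{Decorations}

The objects of \cite{AS1} carry marked edges, thin triangles and lean triangles. In a fibrant object, however, a triangle is thin precisely when it is lean and lies over a thin triangle. We therefore keep just one decoration on the total space, a set of marked simplices in all positive dimensions. The projection need not send marked simplices to thin ones. The thin simplices of $S$ enter only through the choice of anodyne maps. Thin \emph{edges} of $S$ play no role in the model structure, in keeping with the fact that a scaled simplicial set has none.

\subsection{Main results}

Let $\V_n$ be the model category of stratified sets whose fibrant objects are the $n$-complicial sets. Let $\Strat_{/S}$ be the category of stratified sets equipped with a map of underlying simplicial sets to $S$.

\begin{thm*}[\ref{thm:model}]
For every $0\le n\le\omega$ and every stratified set $S$, the category $\Strat_{/S}$ carries a left proper, combinatorial, simplicial and $\V_n$-enriched model structure whose cofibrations are the monomorphisms and whose fibrant objects are the $n$-Cartesian fibrations. Weak equivalences between fibrant objects are detected on fibres.
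\end{thm*}

In Section~\ref{sec:St} we stratify the mapping complexes of $\fC[S]$ and identify the homotopy theory just constructed.

\begin{thm*}[\ref{thm:straightening}]
For every $0\le n\le\omega$ and every stratified set $S$, straightening and unstraightening form a Quillen equivalence
\[
\St_S\colon \Strat_{/S}\rightleftarrows \operatorname{Fun}(\fC[S]^{\mathrm{op}},\V_n):\Un_S ,
\]
where the right-hand side has the projective model structure. This equivalence is compatible with the enrichments.
\end{thm*}

When $S$ is an $(n+1)$-complicial set, $\fC[S]$ has the same mapping $(\infty,n)$-categories as $S$ (Proposition~\ref{prop:slice}), and the total space of an $n$-Cartesian fibration over $S$ is a complicial set (Proposition~\ref{prop:total}). Finally, the theory specializes to the two-dimensional one.

\begin{thm*}[\ref{thm:two}]
Over a scaled simplicial set, the $n$-Cartesian fibrations for $n=2$ are precisely the 2-Cartesian fibrations of \cite{AS1}.
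\end{thm*}

Like \cite{AS1}, we treat one variance, and a second follows by taking opposite simplicial sets. We do not treat the others, nor do we compare our definition directly with those of \cite{Nu,Lo1,Lo3}.

\subsection{Structure of this paper}

Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:model} constructs the model structure along the lines of \cite{AS1}: a pushout-product axiom, followed by a fibrewise criterion. The idea of pushing a lifting problem into a fibre is taken from that paper. We turn it into a cylinder functor, which is also the main tool later on. Section~\ref{sec:St} proves the straightening theorem. The passage from a point to a simplex, by way of mapping simplices, and then to a general base follows \cite[\S3.2]{HTT} and \cite{AS2}. For the last step we filter by the necklaces of Dugger and Spivak \cite{DS}. Section~\ref{sec:fibrant} treats fibrant bases and the case $n=2$.

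\section{Preliminaries}\label{sec:prelim}

A \emph{stratified set} is a simplicial set with a set of \emph{thin} simplices of positive dimension containing the degenerate ones. The category $\Strat$ is locally presentable and cartesian closed. A simplex of a product is thin when both its projections are, and a simplex $x\star y$ of a join is thin when $x$ or $y$ is. An undecorated simplicial set is \emph{flat}, meaning that only its degenerate simplices are thin. In $\Delta^m_t$ the top simplex is also thin, and in $K^\sharp$ all simplices of positive dimension are. A subobject is \emph{regular} if it has the induced stratification. We write $\delta^k$ for the face of $\Delta^m$ opposite to $k$.

A \emph{cofibration} is a map which is injective on simplices. The cofibrations are generated by the maps $\partial\Delta^m\to\Delta^m$ and $\Delta^m\to\Delta^m_t$. A \emph{trivial fibration} is a map with the right lifting property against them.

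\begin{definition}
Let $\Delta^m_k$ be $\Delta^m$ with all faces containing $\{k-1,k,k+1\}\cap[m]$ thin. In $(\Delta^m_k)'$ those of the faces $\delta^{k\pm1}$ which exist are also thin, and in $(\Delta^m_k)''$ so is $\delta^k$. Let $\Delta^3_{\mathrm{eq}}$ be $\Delta^3$ with the edges $02$, $13$ and all simplices of dimension at least $2$ thin. The \emph{elementary maps} are:
\begin{enumerate}
\item the regular \emph{horn inclusions} $\Lambda^m_k\to\Delta^m_k$, for $m\ge1$ and $0\le k\le m$;
\item the \emph{thinness extensions} $(\Delta^m_k)'\to(\Delta^m_k)''$, for $m\ge2$ and $0\le k\le m$;
\item the \emph{saturation maps} $\Delta^l\star\Delta^3_{\mathrm{eq}}\to\Delta^l\star(\Delta^3)^\sharp$, for $l\ge-1$.
\end{enumerate}
An \emph{$n$-complicial set} is a stratified set which has the extension property for these maps and in which every simplex of dimension greater than $n$ is thin. We put $\omega+1=\omega$.
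\end{definition}

\begin{theorem}[{\cite{V1}, \cite{Ri2}, \cite[\S1.3]{OR1}}]
For $0\le n\le\omega$ there is a cartesian combinatorial model structure $\V_n$ on $\Strat$ with the above cofibrations, whose fibrant objects are the $n$-complicial sets. The elementary maps, and the maps $\Delta^m\to\Delta^m_t$ for $m>n$, are trivial cofibrations.
\end{theorem}

By \cite{Lo2}, $\V_n$ models $(\infty,n)$-categories, although our proofs do not use this. From now on $n$ is fixed and $\V=\V_n$. The object $\Delta^1_t\times K$ is a cylinder on $K$. The functor $K\mapsto K^\sharp$ preserves products and is left Quillen from the Kan--Quillen model structure to $\V$.

For a small $\V$-category $\mathcal C$, let $\Psh(\mathcal C)$ be the category of $\V$-functors $\mathcal C^{\mathrm{op}}\to\V$. It is a $\V$-model category with pointwise weak equivalences and fibrations. A \emph{Dwyer--Kan equivalence} is a $\V$-functor which is a weak equivalence on mapping objects and essentially surjective on homotopy categories. It induces a Quillen equivalence of presheaf categories. See \cite{GM} for these facts. We also use two general criteria.
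\begin{itemize}
\item[(Q1)] An adjunction of model categories is Quillen if the left adjoint preserves cofibrations and the right adjoint preserves fibrations between fibrant objects \cite[Prop.~7.15]{JT}.
\item[(Q2)] A transformation of left Quillen functors is a weak equivalence on cofibrant objects if and only if its mate is a weak equivalence on fibrant objects \cite[Cor.~1.4.4]{Ho}.
\end{itemize}

\section{The model structure}\label{sec:model}

\subsection{Anodyne morphisms}

Let $S$ be a stratified set, and write $\Strat_{/S}$ for the slice of $\Strat$ over $S^\sharp$. Given an object $p\colon X\to S$, we call the distinguished simplices of $X$ \emph{marked}, and we call $p(x)$ the \emph{base} of a simplex $x$. Restrictions $X|_T$, fibres $X_s$ and other pullbacks carry the marking induced from $X$.

\begin{definition}\label{def:anodyne}
The \emph{generating anodyne maps} of $\Strat_{/S}$ are the following, where $\sigma\colon\Delta^m\to S$ denotes the structure map.
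\begin{itemize}
\item[(H1)] $\Lambda^m_k\to\Delta^m_k$ for $0<k<m$, provided that every face of $\sigma$ containing $k-1,k,k+1$ is thin.
\item[(T1)] $(\Delta^m_k)'\to(\Delta^m_k)''$ for $0<k<m$, with $\sigma$ as in (H1).
\item[(H2)] $\Lambda^m_m\to\Delta^m_m$ for $m\ge1$, with $\sigma$ arbitrary.
\item[(T2)] $(\Delta^m_m)'\to(\Delta^m_m)''$ for $m\ge2$, provided that $\sigma$ is thin.
\item[(F)] A generating set of trivial cofibrations of $\V$, placed over each vertex of $S$.
\end{itemize}
The weakly saturated class they generate consists of the \emph{anodyne} maps. The class generated by (H1) and (T1) consists of the \emph{inner anodyne} maps. A \emph{naive fibration} is a map with the right lifting property against the anodyne maps. An object $X$ is an \emph{$n$-Cartesian fibration} if $X\to S^\sharp$ is a naive fibration.
\end{definition}

Composition with a stratified map $S'\to S$ preserves the generators. Hence pullback along it preserves naive fibrations and $n$-Cartesian fibrations.

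For $0<k\le m$, call an $m$-simplex of $X$ \emph{$k$-admissible} if its faces containing $\{k-1,k,k+1\}\cap[m]$ are marked and, when $k<m$, have thin base. We first prove the inner case of the pushout-product axiom, allowing a base which depends on both factors.

\begin{lemma}\label{lem:twisted}
Let $A\to B$ be $\Lambda^m_k\to\Delta^m_k$ or $(\Delta^m_k)'\to(\Delta^m_k)''$, with $0<k<m$. Let $K\to L$ be $\partial\Delta^l\to\Delta^l$ or $\Delta^l\to\Delta^l_t$. Suppose that $\varphi\colon\Delta^m\times\Delta^l\to S$ sends to a thin simplex every simplex having three consecutive vertices
\[
(i,b'),\ (k,b),\ (k+1,b)\qquad\text{with } i\in\{k-1,k\}.
\]
Then $A\times L\cup B\times K\to B\times L$, regarded over $S$ by $\varphi$, is inner anodyne.
\end{lemma}

\begin{proof}
We say that $(i,b)$ lies in row $i$ and column $b$. Let $z$ be a simplex meeting rows $k-1$ and $k+1$, and let $(k+1,b)$ be its first vertex in row $k+1$. Call $(k,b)$ the \emph{pivot} of $z$. Let $z^+$ be obtained by inserting the pivot just before that vertex, say in position $j$, so that $d_jz^+=z$. A face of $z^+$ containing the positions $j-1,j,j+1$ has thin base. It projects to a degenerate simplex of $L$ and to a marked simplex of $\Delta^m_k$. Hence $z^+$ is $j$-admissible in $\Delta^m_k\times L$.

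Suppose $A\to B$ is a thinness extension. The simplices to be marked have the form $z=(\delta^k,\beta)$ with $\beta$ marked. Here $j=k$ and $d_{k+1}z^+=(\delta^{k+1},\beta)$, while $d_{k-1}z^+$ projects to $\delta^{k-1}$ and to a degenerate simplex. Both are marked in $A\times L$, so (T1) marks $z$.

Suppose now that $A\to B$ is a horn inclusion. Call a simplex \emph{pivoted} if it has two consecutive vertices $(k,b),(k+1,b)$.

If $K=\partial\Delta^l$, the missing nondegenerate simplices are those meeting every column and every row other than $k$. They fall into pairs $(z,z^+)$ with $z$ not pivoted. Order the pairs by increasing dimension, and then by decreasing column of the pivot. A face $d_iz^+$ with $i\ne j,j+1$ is pivoted, so it lies in the source or in a pair of smaller dimension. The face $d_{j+1}z^+$ lies in the source, or in a pair of the same dimension whose pivot has a larger column. We can therefore attach the pairs in order using (H1), and each $z^+$ becomes marked. After this, every pivoted simplex which is marked in $B\times L$ has been marked. If instead $K\to L$ is $\Delta^l\to\Delta^l_t$, no simplex is missing and the last assertion holds from the start.

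It remains to mark an arbitrary marked simplex $z=(\alpha,\beta)$ of $B\times L$. We use induction on the number of its vertices in row $k+1$. If $z$ misses a row other than $k$, it is marked in $A\times L$. Otherwise $\dim z\ge m$, since $\delta^k$ is not marked in $B$. All simplices of $B$ of dimension at least $m$ are marked, so $d_{j-1}z^+$ and $d_{j+1}z^+$ are marked in $B\times L$. The first is pivoted, and the second has fewer vertices in row $k+1$. Both have thus been marked, as have the faces of $z^+$ containing $j-1,j,j+1$, and (T1) marks $z$.
\end{proof}

For $K\in\Strat$ and $X\in\Strat_{/S}$, we regard $K\times X$ as lying over $S$ through $X$.

\begin{proposition}\label{prop:pp}
If $A\to B$ is anodyne over $S$ and $K\to L$ is a cofibration of stratified sets, then $A\times L\cup B\times K\to B\times L$ is anodyne.
\end{proposition}

\begin{proof}
It suffices to treat generators. Lemma~\ref{lem:twisted} covers (H1) and (T1), and (F) holds because $\V$ is cartesian.

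For (H2) and (T2) we reflect the proof of the lemma. If $(m-1,b)$ is the last vertex of $z$ in row $m-1$, the pivot is $(m,b)$. It is inserted just after that vertex, in position $j$. A simplex is pivoted if it has consecutive vertices $(m-1,b),(m,b)$. The faces $d_{j-1}$ and $d_{j+1}$ exchange roles, the pairs are ordered by increasing column, and the final induction counts vertices in row $m-1$.

We must check that the required generators are available. If the pivot is not the last vertex of $z^+$, the next vertex lies in row $m$. Faces containing $j-1,j,j+1$ then have two degenerate projections, and (H1) and (T1) apply. If the pivot is last, faces containing the last two vertices are marked, and (H2) applies. In this case (T2) requires the base of $z^+$ to be thin. For the generator (T2), that base is $\sigma$. In the final induction for (H2), it is degenerate, since $\dim z^+>m$.
\end{proof}

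\subsection{Pushing lifting problems into a fibre}

Until Corollary~\ref{cor:transport}, the underlying simplicial set of $S$ is $\Delta^d$ with $d\ge1$. We write $T$ for the face spanned by $0,\dots,d-1$.

\begin{definition}
A simplex $r\colon[m]\to[d]$ of $S$ is \emph{exceptional} if it is injective, hits $d$, misses $d-1$, and the face spanned by $\operatorname{im}(r)\cup\{d-1\}$ is not thin. It is \emph{reversible} in either of the following cases:
\begin{itemize}
\item $r$ misses $d$;
\item $r$ takes a value less than $d$ and, if $e$ is the largest such value, every simplex of $S$ whose last three vertices are $e,d-1,d$ is thin.
\end{itemize}
\end{definition}

A simplex which hits $d-1$ is reversible, and a reversible simplex is not exceptional.

\begin{construction}
Let $\widetilde\Delta$ be the nerve of the ordered set $0<\dots<d-1<d'<d$. Define $\pi,\rho\colon\widetilde\Delta\to\Delta^d$ to fix $[d]$, with $\pi(d')=d$ and $\rho(d')=d-1$. For $Y\in\Strat_{/S}$, let $Z(Y)$ be the pullback of $Y$ along $\pi$, regarded over $S$ through $\rho$. A simplex of $Z(Y)$ with image $y$ in $Y$ is marked when $y$ is marked and, in addition, the simplex has no vertex over $d'$ or the base of $y$ is not exceptional.

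The part of $Z(Y)$ avoiding $d'$ is a copy of $Y$. We denote the part avoiding $d$ by $Y^-$. It lies over $T$, and it has the same underlying simplicial set as $Y$. The functors $Z$ and $(-)^-$ preserve colimits and cofibrations, and they fix objects lying over $T$.
\end{construction}

A simplex of $B$ is \emph{new} for a cofibration $A\to B$ if it is nondegenerate and either does not lie in $A$, or is marked in $B$ but not in $A$.

\begin{lemma}\label{lem:cylinder}
Let $A\to B$ be a cofibration over $S$.
\begin{enumerate}
\item[(i)] The map $Z(A)\cup B\to Z(B)$ is anodyne.
\item[(ii)] If all new simplices have reversible base, then $Z(A)\cup B^-\to Z(B)$ is inner anodyne.
\item[(iii)] If $S$ is flat and $A\to B$ is inner anodyne, then $Z(A)\cup B^-\to Z(B)$ is inner anodyne.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii), we may take $A\to B$ to be a generating cofibration over $r\colon[m]\to[d]$. If $r$ misses $d$, both maps are isomorphisms. Otherwise let $j$ be least with $r(j)=d$, and write $i'$ for the copy over $d'$ of a vertex $i\ge j$. The nondegenerate simplices of $Z(\Delta^m)$ outside $Z(\partial\Delta^m)$ are
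\begin{align*}
\tau_i&=(0,\dots,j-1,j',\dots,i',i,\dots,m), && j\le i\le m,\\
y_i&=(0,\dots,j-1,j',\dots,(i-1)',i,\dots,m), && j\le i\le m+1.
\end{align*}
We have $d_i\tau_i=y_i$ and $d_{i+1}\tau_i=y_{i+1}$. The top simplices of $B$ and $B^-$ are $y_j$ and $y_{m+1}$. Every face of $\tau_i$ containing both $i'$ and $i$ is marked.

(i) The simplex $\tau_i$ is $(i+1)$-admissible, because for $i<m$ the vertices $i$ and $i+1$ have the same base. For the boundary inclusion, we attach $\tau_j,\dots,\tau_m$ in this order, the last by (H2) and the others by (H1). For $\Delta^m\to\Delta^m_t$, there is nothing to mark if $r$ is exceptional. If it is not, the base of $\tau_m$ is thin, and we mark $y_{j+1},\dots,y_{m+1}$ in order, the last by (T2) and the others by (T1).

(ii) Reversibility gives $j\ge1$ and makes $\tau_j$ a $j$-admissible simplex. For $i>j$ the simplex $\tau_i$ is $i$-admissible, because $(i-1)'$ and $i'$ have the same base. So we can attach $\tau_m,\dots,\tau_j$ by (H1), or mark $y_m,\dots,y_j$ by (T1).

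(iii) We may take $A\to B$ of type (H1) or (T1) over $r$. As $S$ is flat, $r(k)$ equals $r(k-1)$ or $r(k+1)$. All marked simplices of $\Delta^m_k$ therefore have degenerate base. One of $r\delta^{k\pm1}$ equals $r\delta^k$, and the other is degenerate. If we are in case (T1) and $r\delta^k$ is exceptional, then the map in question marks only the copy of $\delta^k$ in $B\subset Z(B)$, and so is a pushout of $A\to B$.

In all other cases no marked simplex of $B$ has exceptional base, so the markings of $Z(A)$ and $Z(B)$ are pulled back from $A$ and $B$. Embed $\widetilde\Delta$ in $\Delta^d\times\Delta^1$ by sending $i<d$ to $(i,0)$, $d'$ to $(d,0)$, and $d$ to $(d,1)$. Sending $(i,1)$ to $i$ for $i<d$ gives a retraction. This exhibits our map as a retract of
\[
A\times\Delta^1_t\cup B\times\{0\}\longrightarrow B\times\Delta^1_t,
\]
lying over $S$ by $\varphi(i,0)=\min(r(i),d-1)$ and $\varphi(i,1)=r(i)$. If $r(k)=r(k+1)$, then $\varphi(k,b)=\varphi(k+1,b)$. Otherwise $r(k-1)=r(k)<d$, and $\varphi$ is constant on the union of rows $k-1$ and $k$. In both cases the hypothesis of Lemma~\ref{lem:twisted} holds. We apply that lemma to each cell of $\{0\}\to\Delta^1_t$.
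\end{proof}

\begin{corollary}\label{cor:transport}
Let $f\colon X\to Y$ be a naive fibration between $n$-Cartesian fibrations over $S$. Let $A\to B$ be a cofibration whose new simplices have reversible base. If $f$ has the right lifting property against $A^-\to B^-$, then it has the right lifting property against $A\to B$.
\end{corollary}

\begin{proof}
Given a lifting problem, use Lemma~\ref{lem:cylinder}(i) to extend $A\to X$ over $Z(A)$, and then to extend the resulting map $Z(A)\cup B\to Y$ over $Z(B)$. Lift on $B^-$ by hypothesis, extend the lift over $Z(B)$ by Lemma~\ref{lem:cylinder}(ii), and restrict to $B$.
\end{proof}

\begin{proposition}\label{prop:fibrewise}
Let $S$ be any stratified set, and let $f\colon X\to Y$ be a naive fibration between $n$-Cartesian fibrations over $S$. If each $f_s\colon X_s\to Y_s$ is a weak equivalence in $\V$, then $f$ is a trivial fibration.
\end{proposition}

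\begin{proof}
By (F), each $f_s$ is a trivial fibration. A generating cofibration lies over a simplex, so by pulling back we may assume that $S$ is the flat $\Delta^d$. We use induction on $d$, the case $d=0$ being clear. A generating cofibration whose base is not surjective lies over a proper face, where the inductive hypothesis applies. A surjective base is reversible, and Corollary~\ref{cor:transport} reduces the problem to one over $T$.
\end{proof}

\subsection{Existence of the model structure}

Let $S$ be arbitrary. Define $\Map_S(B,X)\in\Strat$ and $X^K\in\Strat_{/S}$ by
\[
\Hom(K,\Map_S(B,X))=\Hom_S(K\times B,X)=\Hom_S(B,X^K).
\]
Note that $(X^K)_s=(X_s)^K$. Homotopies over $S$ are taken with respect to $\Delta^1_t\times(-)$.

\begin{lemma}\label{lem:maps}
Let $X\to Y$ be a naive fibration between $n$-Cartesian fibrations, and let $A\to B$ be a cofibration over $S$. Then
\begin{equation}\label{eq:corner}
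\Map_S(B,X)\longrightarrow\Map_S(A,X)\times_{\Map_S(A,Y)}\Map_S(B,Y)
\end{equation}
is a fibration in $\V$. It is a trivial fibration if $A\to B$ is anodyne.
\end{lemma}

\begin{proof}
The second claim is adjoint to Proposition~\ref{prop:pp}. That proposition also shows, for any cofibration $K\to L$, that $X^L\to X^K\times_{Y^K}Y^L$ is a naive fibration between $n$-Cartesian fibrations. If $K\to L$ is a trivial cofibration, this map is a trivial fibration on each fibre, because $\V$ is cartesian. By Proposition~\ref{prop:fibrewise} it is then a trivial fibration, which is adjoint to the first claim.
\end{proof}

\begin{definition}
A map $A\to B$ over $S$ is a \emph{weak equivalence} if $\Map_S(B,X)\to\Map_S(A,X)$ is a weak equivalence in $\V$ for every $n$-Cartesian fibration $X$.
\end{definition}

Anodyne maps and homotopy equivalences are weak equivalences. So are trivial fibrations, since they are homotopy equivalences.

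\begin{lemma}\label{lem:detect}
A map $f\colon X\to Y$ of $n$-Cartesian fibrations is a weak equivalence if and only if every $f_s$ is a weak equivalence in $\V$.
\end{lemma}

\begin{proof}
Suppose $f$ is a weak equivalence. Factoring off a trivial fibration, we may assume that it is a cofibration. Then $\Map_S(f,X)$ and $\Map_S(f,Y)$ are trivial fibrations. The first provides a retraction $g$ of $f$, and the second a homotopy between $fg$ and the identity. These restrict to the fibres.

Conversely, factor $f$ as an anodyne map followed by a naive fibration. The anodyne map is a fibrewise weak equivalence by the first part. Hence so is the naive fibration, and Proposition~\ref{prop:fibrewise} applies to it.
\end{proof}

\begin{theorem}\label{thm:model}
Let $0\le n\le\omega$ and let $S$ be a stratified set. There is a unique model structure on $\Strat_{/S}$ such that:
\begin{itemize}
\item[C)] the cofibrations are the maps which are injective on simplices;
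\item[F)] the fibrant objects are the $n$-Cartesian fibrations.
\end{itemize}
It is left proper, combinatorial, $\V_n$-enriched and simplicial. Between fibrant objects, the fibrations are the naive fibrations and the weak equivalences are the fibrewise weak equivalences.
\end{theorem}

\begin{proof}
We use Smith's theorem \cite[\S A.2.6]{HTT}. It requires that the weak equivalences form an accessible class with the two-out-of-three property which contains the trivial fibrations, and that the cofibrations among them form a weakly saturated class. By Lemma~\ref{lem:maps}, a cofibration $i$ is a weak equivalence exactly when $\Map_S(i,X)$ is a trivial fibration for all $n$-Cartesian $X$. This condition is weakly saturated, so only accessibility remains. The small object argument gives an accessible functor $R$ with values in $n$-Cartesian fibrations, and a natural anodyne map $A\to RA$. By Lemma~\ref{lem:detect}, our class is the preimage of the weak equivalences of the combinatorial model category $\prod_{s}\V$ under the accessible functor $A\mapsto((RA)_s)_s$. It is therefore accessible. The resulting model structure is left proper because all objects are cofibrant.

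Anodyne maps are trivial cofibrations, so fibrations are naive fibrations. Conversely, let $X\to Y$ be a naive fibration between $n$-Cartesian fibrations, and let $A\to B$ be a trivial cofibration. The fibration \eqref{eq:corner} is a weak equivalence by two-out-of-three, and so is surjective on vertices. Hence $X\to Y$ is a fibration. Taking $Y=S^\sharp$ gives F). Cofibrations and fibrant objects determine a model structure, which gives uniqueness.

A cofibration is trivial as soon as it lifts against fibrations between fibrant objects. So the properties of \eqref{eq:corner} just established give the pushout-product axiom over $\V$. The simplicial enrichment is obtained along $K\mapsto K^\sharp$.
\end{proof}

By (Q1), a stratified map $f\colon S\to S'$ induces a Quillen adjunction $f_!\dashv f^*$.

\section{The Grothendieck construction}\label{sec:St}

\subsection{Rigidification of stratified sets}

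Recall that $\fC[\Delta^m](i,j)$ is the nerve of the poset of subsets of $[i,j]$ containing $i$ and $j$, with composition given by union \cite[\S1.1.5]{HTT}. Its $q$-simplices are \emph{chains} $U=(U_0\subseteq\dots\subseteq U_q)$, with \emph{blocks} $D_l=U_l\setminus U_{l-1}$ for $1\le l\le q$. For any simplicial set $C$, the category of $q$-arrows of $\fC[C]$ is free (\cite[\S4]{DS}, \cite[\S2]{Ri1}). Its generators, the \emph{atomic} arrows, are the pairs $(c,U)$ consisting of a nondegenerate $m$-simplex $c$ with $m\ge1$, called the \emph{carrier}, and a chain with $U_0=\{0,m\}$ and $U_q=[m]$.

Stratifying these cubes is an idea of Verity \cite{V2}, who used it to show that coherent nerves of complicially enriched categories are weak complicial sets. Proposition~\ref{prop:horn} is the counterpart of that result for the description below, and we prove it directly.

\begin{definition}
Let $U$ be a chain in $\fC[\Delta^m](i,j)$ and let $v\in U_q\setminus\{i\}$. The \emph{component} of $U$ at $v$ is the $(q+1)$-simplex
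\[
(u_0,\dots,u_q,v)\ \text{ of }\Delta^m,\qquad u_l=\max\{u\in U_l: u<v\}.
\]
It is \emph{essential} if it is nondegenerate. A chain of positive dimension is \emph{null} if it has no essential component. For $m\ge2$, the \emph{principal chain} of $\Delta^m$ is given by $U_l=[0,l]\cup\{m\}$ for $0\le l\le m-1$. Its only essential component is the top simplex.
\end{definition}

Degenerate chains are null, and the components of a composite are those of its factors. If $\alpha\colon[m]\to[m']$ is monotone, the component of $\alpha(U)$ at $v'$ is the image of the component of $U$ at the least $v\in U_q$ over $v'$. So $\alpha$ preserves null chains, and if it is not injective, it sends the principal chain to a null chain.

\begin{definition}
Let $C$ be a stratified set. An arrow of $\fC[C]$ is \emph{thin} if it is a composite of images of null chains under arbitrary simplices of $C$ and images of principal chains under thin simplices of $C$. This makes $\fC[C]$ a $\V$-category, functorially in $C$.
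\end{definition}

\begin{lemma}\label{lem:normal}
An arrow of positive dimension is thin if and only if, for each of its atomic factors $(c,U)$, either $U$ is null, or $U$ is principal and $c$ is thin.
\end{lemma}

\begin{proof}
The condition is sufficient and is closed under composition, so we check it for the generating thin arrows. For the image of a null chain $U$ under $c\colon\Delta^m\to C$, use induction on $m$. If $c$ is degenerate, push $U$ forward along the degeneracy. If $c$ is nondegenerate and $(c,U)$ is not atomic, then $U$ is a (possibly empty) composite of null chains lying in proper faces. The image of a principal chain is either atomic or the image of a null chain.
\end{proof}

Suppose now that the underlying simplicial set of $C$ is a subset of $\Delta^N$ containing $0$ and $N$, and put $H(C)=\fC[C](0,N)$. This consists of the chains $U$ for which $U_q\cap[a,b]$ spans a simplex of $C$ whenever $a<b$ are consecutive in $U_0$. It is a union of faces of a cube. Let $H^+(C)$ be the same simplicial set, in which a chain of positive dimension is thin when all its components are thin in $C$. Every thin chain of $H(C)$ is thin in $H^+(C)$.

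For $0<l<q$, we say that $U$ has a \emph{hinge} at $l$ if no element of $D_l$ is immediately followed, in the ordered set $U_{l+1}$, by an element of $D_{l+1}$. This holds when all elements of $D_l$ exceed all elements of $D_{l+1}$.

\begin{lemma}\label{lem:hinge}
Suppose $U$ has a hinge at $l$. Then every face of $U$ containing the positions $l-1,l,l+1$ is null. The essential components of $d_{l+1}U$ are those of $d_lU$ whose entry in position $l$ lies in $D_l$. The essential components of $d_{l-1}U$ are the remaining ones of $d_lU$, for which this entry lies in $D_{l+1}$.
\end{lemma}

\begin{proof}
Fix $v$. If $u_{l-1}<u_l<u_{l+1}$, then $u_l\in D_l$ and its successor in $U_{l+1}$ lies in $D_{l+1}$. Hence $u_l\in\{u_{l-1},u_{l+1}\}$, which proves the first claim. If $u_{l-1}=u_{l+1}$, none of the three faces has an essential component at $v$. If $u_{l+1}\in D_l$, then $u_l=u_{l+1}$, so the components of $d_lU$ and $d_{l+1}U$ agree and that of $d_{l-1}U$ is degenerate. If $u_{l+1}\in D_{l+1}$, then $u_l=u_{l-1}$, and the two outer faces exchange roles.

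When $l+1=q$, the components of $d_{l+1}U$ are indexed only by $v\in U_l$. This causes no loss: if $u_{l+1}\in D_l$, its successor $v$ is not in $D_{l+1}$, by the hinge condition.
\end{proof}

\begin{lemma}\label{lem:closure}
The map $H(C)\to H^+(C)$ is a trivial cofibration in $\V$.
\end{lemma}

\begin{proof}
We make each thin chain $U$ of $H^+(C)$ thin by means of thinness extensions. Null chains are already thin. The basic step is to split a block $D_l$ into nonempty parts $D'>D''$ and to insert $U_{l-1}\cup D'$ in position $l$. This gives a chain $\tau$ of $H(C)$ with a hinge at $l$ and with $d_l\tau=U$. In $d_{l-1}\tau$, the set $D'$ has moved to the previous block, or into $U_0$. In $d_{l+1}\tau$, the set $D''$ has moved to the next block, or has been discarded. By Lemma~\ref{lem:hinge}, these two faces share out the essential components of $U$, and it suffices to make them thin.

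Distinct essential components have distinct entries $u_q\in D_q$. If there are at least two, we split $D_q$ between two such entries, and both faces have fewer. So we may assume that there is exactly one, $(u_0,\dots,u_q,v)$. If $D_l$ has elements larger than $u_l$, we take these as $D'$. If it has elements smaller than $u_l$, we may take those as $D''$. In either case one face is null and the other has the same essential component. Elements larger than $u_l$ move only towards $U_0$, and smaller elements move only towards being discarded. After finitely many steps we therefore have $D_l=\{u_l\}$ for all $l$. Then $U$ is a composite of constant chains with the principal chain of the thin simplex $(u_0,\dots,u_q,v)$, so it is thin in $H(C)$.
\end{proof}

\begin{proposition}\label{prop:horn}
Let $0<k<N$. Then $H$ sends $\Lambda^N_k\to\Delta^N_k$, and for $N\ge3$ also $(\Delta^N_k)'\to(\Delta^N_k)''$, to a trivial cofibration in $\V$.
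\end{proposition}

\begin{proof}
Let $C$ be $\Delta^N_k$ or, for $N\ge3$, one of $(\Delta^N_k)'$ and $(\Delta^N_k)''$. Let $\Lambda\subset C$ be the regular $k$-th horn, which is the same in the last two cases. By Lemma~\ref{lem:closure} and two-out-of-three, it suffices to show that $H^+(\Lambda)\to H^+(C)$ is a trivial cofibration.

Put $I=[1,N-1]$ and $I'=I\setminus\{k\}$. Through their blocks, the missing nondegenerate chains are the ordered partitions of $I$ and of $I'$. An inner face merges two adjacent blocks. The face $d_0$ lies in $H(\Lambda)$. So does the last face, unless it deletes a final block $\{k\}$.

Call the partition of $I$ or $I'$ into increasing singletons \emph{sorted}. From an unsorted partition, set aside the longest initial run of blocks which it shares with the sorted one, and let its \emph{index} $a$ be the least remaining element. If $\{a\}$ is a block, call the partition \emph{upper}. The preceding block then consists of elements larger than $a$, so there is a hinge between the two. We pair an upper partition with the face merging these two blocks. Every unsorted partition belongs to exactly one pair.

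Order the pairs as follows: those for $I'$ before those for $I$, then by increasing dimension, then by increasing index, then by decreasing position of the block $\{a\}$. Consider an inner face of an upper partition other than its partner. If the merger involves the initial run, the face belongs to a pair of the same dimension and smaller index. If it joins $\{a\}$ to the next block, the face belongs to a pair of the same dimension and index, with $\{a\}$ in a later position. In the remaining cases the face is itself upper. Thus every face other than the partner lies in $H(\Lambda)$, is sorted, or belongs to an earlier pair.

For $k\le j\le N-1$, let $\tau_j$ be obtained from the sorted partition of $I'$ by inserting $\{k\}$ as the $j$-th block. Let $M$ be the set of all $\tau_j$ and $d_j\tau_j$. It consists of the two sorted partitions $\tau_k$ and $d_{N-1}\tau_{N-1}$, together with the pairs formed by $\tau_j$ and $d_{j-1}\tau_j=d_{j-1}\tau_{j-1}$ for $j>k$. A nondegenerate chain with a face in $M$ lies in $M$. We may therefore first attach all pairs outside $M$, in the above order. By Lemma~\ref{lem:hinge}, each pair $(\tau,d_l\tau)$ is attached along an elementary horn inclusion. If $d_l\tau$ is thin in $H^+(C)$, then so are $d_{l\pm1}\tau$, and a thinness extension makes it thin.

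Finally, we attach $\tau_k,\dots,\tau_{N-1}$ in order, each $\tau_j$ along its $j$-th horn. Take an essential component of a face of $\tau_j$ containing the positions $\{j-1,j,j+1\}\cap[N-1]$. Its entries corresponding to $U_{j-1}$ and $U_j$ are $k-1$ and $k$. If $j=N-1$, then $v=k+1$. If $j<N-1$, the next entry is $j+1$. This forces $j=k$, since otherwise $k+1\in U_j$ would lie strictly between $k$ and $v$. In either case the component contains $k-1,k,k+1$ and is thin, so the horn is elementary. The component of $d_j\tau_j$ at $N$ is $\delta^k$, so $d_j\tau_j$ is thin only when $C=(\Delta^N_k)''$. In that case all chains of dimension $N-2$ are thin in $H^+(C)$, and a thinness extension applies.
\end{proof}

\subsection{The straightening functor}

\begin{definition}
For $X\in\Strat_{/S}$, let $C_S(X)$ be the simplicial set $S\amalg_X(X\star\{\infty\})$. Its thin simplices are the degenerate ones, those of $S$, and the cones $x\star\infty$ on marked simplices $x$. The \emph{straightening} of $X$ is
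\[
\St_S(X)=\fC[C_S(X)](-,\infty)\in\Psh(\fC[S]).
\]
\end{definition}

Forgetting stratifications gives the functor of \cite[\S2.2.1]{HTT}. Let $F\in\Psh(\fC[S])$. A map of underlying simplicial presheaves $\St_S(X)\to F$ is stratified exactly when it sends the generating thin arrows coming from the cones $x\star\infty$ to thin simplices. Hence $\St_S$ has a right adjoint $\Un_S$, described as follows. An $m$-simplex of $\Un_S(F)$ over $\sigma$ is a natural family of stratified maps
\[
\fC[\Delta^{m+1}](i,m+1)\to F(\sigma(i)),\qquad 0\le i\le m,
\]
and it is marked when it sends the principal chain to a thin simplex. This description commutes with pullback in $S$, so $\St_{S'}f_!\cong\fC[f]_!\St_S$ for every stratified map $f\colon S\to S'$.

Write $Q=\St_{\Delta^0}$. If $K$ lies over a vertex $s$, then $\St_S(K)=\fC[S](-,s)\times Q(K)$. Dually, $\Un_S(F)_s=\Un_{\Delta^0}(F(s))$. The maps $U\mapsto\max(U\setminus\{\infty\})$ are natural in the simplex and define a transformation $\varepsilon\colon Q\to\id$. It sends a chain to its component at $\infty$ with the last vertex removed, so it is stratified.

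\begin{proposition}\label{prop:point}
The map $\varepsilon\colon Q(B)\to B$ is a weak equivalence in $\V$ for every $B$.
\end{proposition}

\begin{proof}
The functor $Q$ preserves colimits, and it preserves cofibrations by the description of atomic arrows. By skeletal induction and the gluing lemma, we may take $B$ to be $\Delta^m$ or $\Delta^m_t$. Let $C$ be the cone $C_S(B)$ for $S=(\Delta^m)^\sharp$. Collapsing $S$ gives a surjection $H(C)\to Q(B)$. It identifies two chains exactly when they agree after deleting the elements smaller than $\max(U_0\setminus\{\infty\})$.

Push out $H(C)\to H^+(C)$ along this map. By Lemma~\ref{lem:closure}, we obtain a trivial cofibration $Q(B)\to Q^+$. Components at vertices other than $\infty$ lie in $S$ and are thin, so a simplex of $Q^+$ is thin exactly when its image under $\varepsilon$ is. The map $\varepsilon\colon Q^+\to B$ has the section $i\mapsto[0,i]\cup\{\infty\}$. The inclusions
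\[
U\subseteq[0,\max(U\setminus\{\infty\})]\cup\{\infty\}
\]
descend to a homotopy from the identity of $Q^+$ to the composite of $\varepsilon$ with this section. The homotopy lies over $B$, so it is a stratified map $\Delta^1_t\times Q^+\to Q^+$.
\end{proof}

\begin{proposition}\label{prop:quillen}
The adjunction $\St_S\dashv\Un_S$ is Quillen. For $S=\Delta^0$ it is a Quillen equivalence.
\end{proposition}

\begin{proof}
By (Q1) and Theorem~\ref{thm:model}, it suffices to show that $\St_S$ sends generating cofibrations to cofibrations and generating anodyne maps to trivial cofibrations. Maps over a vertex, including those of type (F), are handled by Proposition~\ref{prop:point}.

For any other generator $A\to B$, base change lets us assume that $S$ and $B$ both have underlying simplicial set $\Delta^m$ with $m\ge1$. We take $S=\Delta^m_k$ for (H1) and (T1), $S=\Delta^m_t$ for (T2), and $S$ flat otherwise. The objects $A$ and $B$ agree over $\delta^0$, so their straightenings agree at all $i>0$. Hence $\St_S(A)\to\St_S(B)$ is a pushout of
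\begin{equation}\label{eq:free}
\fC[S](-,0)\times\bigl(H(C_S(A))\to H(C_S(B))\bigr),
\end{equation}
and is a cofibration. For (H1) and (H2), the map $C_S(A)\to C_S(B)$ is $\Lambda^{m+1}_k\to\Delta^{m+1}_k$ with $0<k\le m$. For (T1) and (T2), it is $(\Delta^{m+1}_k)'\to(\Delta^{m+1}_k)''$. Now apply Proposition~\ref{prop:horn}.

Over a point the model structure is $\V$, and $Q$ is weakly equivalent to the identity.
\end{proof}

The composite $\St_S(K\times X)(s)\to Q(K)\to K$ and the projection to $\St_S(X)(s)$ define a natural map of presheaves $\mu\colon\St_S(K\times X)\to K\times\St_S(X)$.

\begin{proposition}\label{prop:product}
The map $\mu$ is a weak equivalence for all $K$ and $X$.
\end{proposition}

\begin{proof}
Fix $K$. Both sides are left Quillen in $X$. If $X=L$ lies over a vertex $s$, then $\mu$ is the product of $\fC[S](-,s)$ with $Q(K\times L)\to K\times Q(L)$, which is a weak equivalence by Proposition~\ref{prop:point}. By (Q2), for fibrant $F$ the mate $\Un_S(F^K)\to\Un_S(F)^K$ is a weak equivalence on each fibre. It is then a weak equivalence by Lemma~\ref{lem:detect}, and a second use of (Q2) finishes the proof.
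\end{proof}

The remaining task is to show that, for an $n$-Cartesian fibration $X$, the natural inclusion
\[
\theta_s\colon Q(X_s)\longrightarrow\St_S(X)(s)
\]
is a weak equivalence.

\subsection{Fibrations over a simplex}

Let $S$ be $\Delta^d$ with $d\ge1$, or $\Delta^d_t$ with $d\ge2$, and let $T$ again be the face opposite to $d$. Let $E\in\Strat_{/S}$ be $\Delta^d$ with all simplices of positive dimension containing $d$ marked, and with $T$ also marked when $S=\Delta^d_t$. Put $W=E|_T$.

The inclusion $\{d\}\to E$ is anodyne. Indeed, we attach the faces containing $d$ by (H2), in order of dimension, and in the thin case we then apply (T2).

For an object $Y$ over $T$, a stratified set $K$ and a map $K\times W\to Y$ over $T$, define the \emph{mapping simplex}
\[
P=Y\amalg_{K\times W}(K\times E).
\]

\begin{lemma}\label{lem:mappingsimplex}
Let $X$ be an $n$-Cartesian fibration over $S$. Any cofibration $P\to X$ which is an isomorphism over $T$ and over $d$ is inner anodyne.
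\end{lemma}

\begin{proof}
We prove the stronger claim that the map is inner anodyne over the flat $\Delta^d$, for either version of $E$. Note that $X$ is still $n$-Cartesian over the flat $\Delta^d$. We form $Z$ over this base, and use induction on $d$.

The map $\id_K\times\rho\colon Z(K\times E)\to K\times E$ preserves markings. To see this, consider a marked simplex with a vertex over $d'$. If it also has a vertex over $d$, its image in $E$ contains $d$. If not, it has two vertices over $\{d-1,d'\}$ or a repeated vertex in $\widetilde\Delta$, since its image in $K\times E$ under the projection does not have exceptional base. Its image in $E$ is then degenerate. Together with the identity of $Y$, we obtain a retraction $h_P\colon Z(P)\to P$. By Lemma~\ref{lem:cylinder}(i), $h_P$ and $\id_X$ extend to a retraction $h\colon Z(X)\to X$. Since $h$ carries $X^-$ into $X|_T=P|_T$, it exhibits $P\to X$ as a retract of
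\[
Z(P)\cup X^-\longrightarrow Z(X).
\]

Let $R$ be the face opposite to $d-1$, and put $A=P\cup X|_R$. The map $P|_R\to X|_R$ is an isomorphism if $d=1$. If $d>1$, then $P|_R$ is a mapping simplex over $R$, and the map is inner anodyne by induction. Hence $P\to A$ is inner anodyne. By Lemma~\ref{lem:cylinder}(iii) and a pushout, so is $Z(P)\cup X^-\to Z(A)\cup X^-$. All new simplices of $A\to X$ have base hitting $d-1$, so $Z(A)\cup X^-\to Z(X)$ is inner anodyne by Lemma~\ref{lem:cylinder}(ii).
\end{proof}

\begin{proposition}\label{prop:simplex}
If $X$ is an $n$-Cartesian fibration over $S=\Delta^d$ with $d\ge0$, or over $S=\Delta^d_t$ with $d\ge2$, then every $\theta_s$ is a weak equivalence.
\end{proposition}

\begin{proof}
The map $\theta_d$ is an isomorphism. We use induction on $d$, and take $s\in T$. Put $K=X_d$ and $Y=X|_T$. By Proposition~\ref{prop:pp}, the inclusion of $K$ extends to a map $K\times E\to X$. This gives a mapping simplex $P$ and a map $P\to X$ which is an isomorphism over $T$ and over $d$. Apply the small object argument to this map, using only those generating cofibrations whose base meets both $T$ and $d$. The result is a cofibration followed by a trivial fibration, both of which are isomorphisms over $T$ and over $d$. By Lemma~\ref{lem:mappingsimplex}, $P\to X$ is a weak equivalence, and hence so is $\St_S(P)\to\St_S(X)$.

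We have $\St_S(Y)(s)=\St_T(Y)(s)$, because no arrow from $s$ to $\infty$ in $\fC[C_S(Y)]$ passes through $d$. By the inductive hypothesis and the pushout defining $P$, it now suffices to show that the cofibration
\[
\St_S(K\times W)(s)\longrightarrow\St_S(K\times E)(s)
\]
is a weak equivalence. By Proposition~\ref{prop:product}, we may take $K=\Delta^0$.

Sending $\infty$ to $d$ defines a stratified map $C_S(E)\to S$, and so a map $c\colon\St_S(E)(s)\to\fC[S](s,d)$. The restriction of $c$ to $\St_S(\{d\})(s)$ is an isomorphism. Since $\{d\}\to E$ is anodyne, $c$ is a weak equivalence. The restriction of $c$ to $\St_S(W)(s)$ is also an isomorphism, because $C_T(W)\to S$ is one. The claim follows by two-out-of-three.
\end{proof}

\subsection{The general case}

\begin{proposition}\label{prop:theta}
For every stratified set $S$, every $n$-Cartesian fibration $X$ over $S$ and every vertex $s$, the map $\theta_s$ is a trivial cofibration.
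\end{proposition}

\begin{proof}
A simplex of $\St_S(X)(s)$ is uniquely a word $a_1\cdots a_hg$. Here the $a_i$ are atomic arrows of $\fC[S]$, and $g$ is an atomic arrow carried by $x\star\infty$ for a nondegenerate simplex $x$ of $X$. The \emph{support} of $a_i$ is its carrier. The support of $g$ is the nondegenerate simplex of $S$ of which $p(x)$ is a degeneracy. The \emph{type} of the word is the list of its supports of positive dimension, and its \emph{weight} is the sum of the squares of their dimensions. The words of weight zero form $Q(X_s)$.

Let $\sigma$ be a nondegenerate $m$-simplex of $S$ with $m\ge1$. Let $S_\sigma$ be $\Delta^m_t$ if $\sigma$ is thin and $m\ge2$, and $\Delta^m$ otherwise. Let $X_\sigma$ be the pullback of $X$ to $S_\sigma$. Consider the regular inclusions
\[
i_\sigma\colon\fC[\partial\Delta^m](0,m)\to\fC[S_\sigma](0,m),\qquad
j_\sigma\colon\St_{\partial\Delta^m}(X_\sigma|_{\partial\Delta^m})(0)\to\St_{S_\sigma}(X_\sigma)(0).
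\]
The simplices outside the source of $i_\sigma$ correspond bijectively to the atomic arrows of $\fC[S]$ carried by $\sigma$. Those outside the source of $j_\sigma$ correspond bijectively to the words of type $(\sigma)$. These are the words $g$ with support $\sigma$, and the words $ag$ in which $a$ is carried by $\sigma$ and $g$ is supported on its last vertex. By Lemma~\ref{lem:normal}, both bijections preserve and reflect thinness.

In a simplex of either source, the supports are proper faces of $\Delta^m$ whose dimensions add up to at most $m$. Its weight is thus less than $m^2$. Mapping to $S$ and reducing to normal form does not increase the weight. Indeed, the reduction only removes degeneracies and replaces simplices by strings of consecutive faces, so a letter with support of dimension $e$ becomes a word whose supports have total dimension at most $e$.

For a nonempty type $\nu=(\sigma_1,\dots,\sigma_l)$ starting at $s$, let $\partial G_\nu\to G_\nu$ be the iterated pushout-product of $i_{\sigma_1},\dots,i_{\sigma_{l-1}},j_{\sigma_l}$. Composition gives a map $G_\nu\to\St_S(X)(s)$. By the preceding two paragraphs, it sends $\partial G_\nu$ to words of weight less than that of $\nu$, and identifies the other simplices, together with their thinness, with the words of type $\nu$. It follows inductively that the words of weight at most $w$ form a regular subobject $F_w$, and that $F_{w-1}\to F_w$ is a pushout of the coproduct of the maps $\partial G_\nu\to G_\nu$ with $\nu$ of weight $w$. Since $\V$ is cartesian, $\theta_s$ is a trivial cofibration provided that all $j_\sigma$ are.

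By Proposition~\ref{prop:simplex} and two-out-of-three, $j_\sigma$ is a trivial cofibration if the present proposition holds over $\partial\Delta^m$. The nondegenerate simplices of $\partial\Delta^m$ have dimension less than $m$. So the proposition holds over every $\partial\Delta^m$, by induction on $m$, and therefore over every $S$.
\end{proof}

\begin{theorem}\label{thm:straightening}
For every $0\le n\le\omega$ and every stratified set $S$, the adjunction
\[
\St_S\colon\Strat_{/S}\rightleftarrows\Psh(\fC[S]):\Un_S
\]
is a Quillen equivalence. For every $X$ and every fibrant $F$, there is a natural weak equivalence of $n$-complicial sets $\Map(\St_SX,F)\to\Map_S(X,\Un_SF)$.
\end{theorem}

\begin{proof}
We have $\Un_S(F)_s=\Un_{\Delta^0}(F(s))$. By Lemma~\ref{lem:detect} and Proposition~\ref{prop:quillen}, $\Un_S$ therefore reflects weak equivalences between fibrant objects. It remains to show that the derived unit is a weak equivalence, and we may check this on a fibrant $X$. Choose a fibrant replacement $\St_S(X)\to F$. On the fibre over $s$, the map $X\to\Un_S(F)$ is adjoint to
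\[
Q(X_s)\xrightarrow{\ \theta_s\ }\St_S(X)(s)\longrightarrow F(s).
\]
This is a weak equivalence by Proposition~\ref{prop:theta}. As $Q$ is a left Quillen equivalence, $X\to\Un_S(F)$ is a fibrewise weak equivalence, as required. The last assertion is (Q2), applied to $\mu$ as a transformation of left Quillen functors of $K$.
\end{proof}

\begin{corollary}\label{cor:trivial}
In an $n$-Cartesian fibration, every simplex of dimension $m>n$ is marked.
\end{corollary}

\begin{proof}
For $\Delta^m\to\Delta^m_t$, the map in parentheses in \eqref{eq:free} makes a single $m$-simplex thin, so it is a trivial cofibration. Since all objects of $\Strat_{/S}$ are cofibrant, $\St_S$ reflects weak equivalences.
\end{proof}

\section{Fibrations over a fibrant base, and the case $n=2$}\label{sec:fibrant}

\subsection{Slices and total spaces}

Let $S$ be an $(n+1)$-complicial set and $t$ a vertex. Mark a simplex of positive dimension in $S_{/t}$ when the corresponding simplex of $S$ is thin. The fibre of $S_{/t}$ over $s$ is the mapping object $\Hom_S(s,t)$. We use the result of \cite[\S2]{OR2} that $(S,s,t)\mapsto\Hom_S(s,t)$ is a right Quillen functor from bipointed objects of $\V_{n+1}$ to $\V_n$.

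\begin{proposition}\label{prop:slice}
The object $S_{/t}$ is an $n$-Cartesian fibration, and $\{\id_t\}\to S_{/t}$ is anodyne. There is a natural zigzag of weak equivalences between $\fC[S](s,t)$ and $\Hom_S(s,t)$.
\end{proposition}

\begin{proof}
The fibres are $n$-complicial by the quoted result. As in Proposition~\ref{prop:quillen}, the other lifting problems are inner horn and thinness problems in $S$.

For $A$ over $S_{/t}$, let $A^\triangleright$ be its cone, in which we also mark all simplices of positive dimension containing the cone point. Repeating the final vertex $t$ defines a marking-preserving map $A^\triangleright\to S_{/t}$ which sends the cone point to $\id_t$. The functor $(-)^\triangleright$ sends boundary inclusions to pushouts of (H2). It sends $\Delta^m\to\Delta^m_t$ to a pushout of (T2), because the base of the cone on a marked simplex is thin. So $\{\id_t\}^\triangleright\to(S_{/t})^\triangleright$ is anodyne, and $\{\id_t\}\to S_{/t}$ is a retract of it. The zigzag is
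\[
\fC[S](s,t)=\St_S(\{\id_t\})(s)\longrightarrow\St_S(S_{/t})(s)\xleftarrow{\ \theta_s\ }Q(\Hom_S(s,t))\xrightarrow{\ \varepsilon\ }\Hom_S(s,t).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:basechange}
Let $f\colon S\to S'$ be a map of stratified sets such that $\fC[f]$ is a Dwyer--Kan equivalence. Then $f_!\dashv f^*$ is a Quillen equivalence. This applies to every weak equivalence of $\V_{n+1}$ between $(n+1)$-complicial sets.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:straightening} and two-out-of-three. For the second, $\fC[f]$ is a weak equivalence on mapping objects by Proposition~\ref{prop:slice}. As $f$ is a homotopy equivalence, every vertex of $S'$ is joined by a thin edge to a vertex in its image. Filling the two outer $2$-horns shows that a thin edge is invertible in the homotopy category of $\fC[S']$.
\end{proof}

The remaining results come from iterating Corollary~\ref{cor:transport}. Let $S$ be any stratified set and $\sigma$ an $m$-simplex of $S$. Let $A\to B$ be a cofibration, where $B$ has underlying simplicial set $\Delta^m$. For $0\le d\le m$, let $S_d$ be $\Delta^d$ with the stratification pulled back along $\sigma|_{[0,d]}$. Place $B$ over $S_d$ by $i\mapsto\min(i,d)$, and write $\sigma_d$ for the resulting map to $S$. We say that the stage $d\ge1$ is \emph{removable} if, over $S_d$, no marked simplex of $B$ has exceptional base and all new simplices have reversible base.

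\begin{lemma}\label{lem:stages}
Let $X$ be an $n$-Cartesian fibration over $S$, and suppose that the stage $d$ is removable. If $X$ has the extension property for $A\to B$ over $\sigma_{d-1}$, then it has the extension property for $A\to B$ over $\sigma_d$.
\end{lemma}

\begin{proof}
The map $A^-\to B^-$ is $A\to B$ placed over $S_{d-1}$. Apply Corollary~\ref{cor:transport} to the pullback of $X$ to $S_d$.
\end{proof}

\begin{proposition}\label{prop:total}
Let $S$ be an $\omega$-complicial set and $X$ an $n$-Cartesian fibration over $S$. Let $X^\circ$ be $X$ stratified by the marked simplices with thin base. Then $X^\circ\to S$ has the right lifting property against all elementary maps. In particular, if $S$ is $n'$-complicial for some $n'\ge n$, then so is $X^\circ$.
\end{proposition}

\begin{proof}
We must show that $X$ has the extension property for each elementary map $A\to B$, placed over $S$ by a stratified map $\sigma\colon B\to S$. Horn inclusions and thinness extensions with $k>0$ are generating anodyne maps.

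We claim that any trivial cofibration of $\V$ which lies over a stratified map $(\Delta^d)^\sharp\to S$ is a trivial cofibration over $S$. Let $J$ be the nerve of the contractible groupoid with objects $0,\dots,d$. The map to $S$ extends over $J^\sharp$. By Corollary~\ref{cor:basechange}, the forgetful functor $\Strat_{/J^\sharp}\to\V$ is a left Quillen equivalence, and so reflects weak equivalences. This proves the claim.

Now let $k=0$ and $d\ge2$. The new simplices, which are $\delta^0$ and possibly the top simplex, hit $d-1$. Every simplex of $S_d$ containing $0$ and $1$ is thin, and $\delta^1$ misses $d-1$ only when $d=2$. So no marked simplex has exceptional base, and all stages $d\ge2$ are removable. Since $S_1=(\Delta^1)^\sharp$, the claim finishes this case.

For saturation maps, the claim covers $l=-1$. For $l\ge0$, by induction on $l$ we may enlarge the marking of $A$ so that the only new simplices are of the form $\Delta^l\star e$, with $e$ an edge. If $d\ge l+2$, every simplex of $S_d$ containing $d-1$ and $d$ is thin, and the new simplices contain $0$. If $1\le d\le l+1$, all marked simplices have degenerate base, and the new ones hit $d-1$. All stages are thus removable, and over $\sigma_0$ the problem lies in a fibre.

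The final assertion follows from Corollary~\ref{cor:trivial}.
\end{proof}

\subsection{Comparison with marked biscaled simplicial sets}

Let $n=2$, and let $(S,T_S)$ be a scaled simplicial set, not necessarily fibrant. We stratify $S$ by $T_S$, the degenerate edges, and all simplices of dimension at least $3$.

The 2-Cartesian fibrations of \cite{AS1} are objects $(X,E_X,T_X\subseteq C_X)$ over $S$, with marked edges $E_X$, thin triangles $T_X$ and lean triangles $C_X$. They are defined by lifting against the maps labelled (A1)--(A5), (S1)--(S5) and (E) in \cite[\S3.1]{AS1}. Over a point they are the $\infty$-bicategories with their equivalences marked. By \cite{GHL1} these are the same as $2$-complicial sets, and the class is closed under taking opposites.

\begin{theorem}\label{thm:two}
Marking $E_X$, $C_X$ and all simplices of dimension at least $3$ defines an isomorphism from the category of 2-Cartesian fibrations over $(S,T_S)$ in the sense of \cite{AS1} to the category of $2$-Cartesian fibrations over $S$ in the sense of Definition~\ref{def:anodyne}.
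\end{theorem}

\begin{proof}
Start with a fibration in the sense of \cite{AS1}. By (S2) we have $T_X=C_X\cap p^{-1}(T_S)$, so no information is lost. The fibres are $2$-complicial. Our (H1) follows from (A1), and (H2) from (A4) and (A5). For $m=2,3$, (T1) is (S1) and (S3) respectively. For $m=3$, (T2) is (S5), and for $m=2$ it is the cancellation lemma for marked edges proved in \cite[\S3.1]{AS1}. For $m\ge4$, (T1) and (T2) are vacuous.

Conversely, let $X$ be $2$-Cartesian in our sense. By Corollary~\ref{cor:trivial}, all simplices of dimension at least $3$ are marked. Let $E_X$ and $C_X$ be the marked edges and triangles, and put $T_X=C_X\cap p^{-1}(T_S)$. Then (A1), (A5), (S1), (S2), (S3) and (S5) hold by definition. The other five conditions hold in the fibres, and we reduce to this case by Lemma~\ref{lem:stages}. Since all simplices of $S$ of dimension at least $3$ are thin, only marked edges can have exceptional base.

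\emph{(A4)} asks for fillers of $\Lambda^m_m$ with $\{m-1,m\}$ and $\{0,m-1,m\}$ marked. At each stage, the base of the marked edge hits $d-1$ or is degenerate, and the new simplices hit $d-1$. So all stages are removable.

\emph{(A3) and (S4)} concern a simplex whose edge $01$ is degenerate. The first asks for fillers of $\Lambda^m_0$ with $\{0,1,m\}$ marked. The second asks that the face $\delta^0$ of a $3$-simplex be marked when the other faces are. We retain only that $01$ is marked and has degenerate base. The stages $d\ge2$ are removable, since this edge misses $d$ and the new simplices hit $d-1$. The map $\sigma_1$ is constant, and in a fibre the two problems are the opposites of (A4) and (S5).

\emph{(A2)} concerns a $4$-simplex in which $024$, $123$, $013$, $134$ and $012$ are marked with thin base. We must show that $014$ and $034$ are marked. The base of $014$ is reversible at stage $4$ because $134$ has thin base, at stage $3$ because $123$ has thin base, and at stages $2$ and $1$ because it hits $d-1$. So $014$ is marked. Applying (T1) with $k=1$ to the face $0134$ then marks $034$.

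\emph{(E)} asks that a map from a Kan complex which sends all triangles into $T_X$ send all edges into $E_X$. Any edge of a Kan complex is the edge $01$ of a $3$-simplex whose edges $02$ and $13$ are degenerate. Consider the cofibration which marks $01$ in $\Delta^3_{\mathrm{eq}}$. All triangles have thin base, so no edge is exceptional. The base of $01$ misses $d$ for $d\ge2$, and hits $d-1$ for $d=1$. All stages are removable, and in a fibre the edge is marked by saturation.
\end{proof}

\end{document}
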